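\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ph}{ph}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\bigO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A uniform expansion of the noncentral $t$-distribution\\
for all real arguments, with sharp error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gil, Segura and Temme derived an error function expansion for one component of the
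noncentral $t$-distribution, for a large number $n$ of degrees of freedom. We prove
that this expansion represents the distribution function itself, for all real values
of the argument and of the noncentrality parameter. An exact integral representation
gives an explicit error bound for every $n>0$ and every number of terms. The relative
error is uniformly small in both tails, and we find the asymptotic behaviour of its
supremum, including the constant. With the best number of terms this supremum is
asymptotic to $c\,n^{-1/4}e^{-\pi n}$, where $c\approx1.15$.
\end{abstract}

\section{Introduction}

The noncentral $t$-distribution determines the power of the $t$-test and one-sided
normal tolerance limits. Such applications often call for very small tail
probabilities, and then it is the relative error of an approximation that matters.

For $n>0$, not necessarily an integer, and $x,\delta\in\RR$, the distribution
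function is
\begin{equation}\label{def}
F_n(x;\delta)=A_n\int_0^\infty\erfc\Bigl(\frac{\delta-xt}{\sqrt2}\Bigr)
e^{-\frac12nt^2}t^{n-1}\,dt,\qquad A_n=\frac{(n/2)^{n/2}}{\Gamma(n/2)}.
\end{equation}
This is the probability that $U+\delta\le xS$, where $U$ is standard normal and
$nS^2$ is an independent $\chi^2_n$ variable. We have
$F_n(x;\delta)=1-F_n(-x;-\delta)$.

We use the parameters
\begin{equation}\label{par}
\begin{gathered}
a=\frac n2,\quad \xi=\frac x{\sqrt n},\quad \sigma=\frac\delta{\sqrt n},\quad
\mu=\frac{\xi}{\sqrt{1+\xi^2}},\quad y=\mu^2,\quad \beta=\sigma\mu,\quad z=\beta^2,\\
\varrho=\frac{\beta+\sqrt{\beta^2+4}}2,\quad s=\frac{\varrho}{\sqrt{1+\xi^2}},\quad
\lambda=\sigma-\xi s,
\end{gathered}
\end{equation}
for which $\beta=\varrho-1/\varrho$ and $\xi\lambda=s-1/s$. Further,
\begin{equation}\label{eta}
\eta=\sign(\lambda)\sqrt{\lambda^2+s^2-1-2\ln s},\qquad
u=\lambda\sqrt{\tfrac12(1+\varrho^2)}.
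\end{equation}
Both have the sign of $\delta-x$. They are real analytic in $(\xi,\sigma)\in\RR^2$,
because $\eta=\lambda\sqrt{1+\xi^2\chi(s)}$ with the positive analytic function
$\chi(s)=(s^2-1-2\ln s)/(s-1/s)^2$.

Gil, Segura and Temme \cite{GST} write $F_n=2P_n+R_n$ for $x>0$, where
\begin{equation}\label{PR}
2P_n(x;\delta)=F_n(x;\delta)+F_n(x;-\delta)-1,\qquad R_n(x;\delta)=1-F_n(x;-\delta).
\end{equation}
Their Theorem~6.2 states that, for $\xi,\sigma>0$,
\begin{equation}\label{old}
2P_n(x;\delta)\sim\tfrac12\erfc\bigl(\eta\sqrt{n/2}\bigr)
+\frac{e^{-\frac12n\eta^2}}{\sqrt{2\pi n}}\sum_{k=0}^\infty\frac{c_k}{n^k},
\qquad n\to\infty.
\end{equation}
The function $R_n$, and the case of bounded $x$ and $\delta$, are treated by two
further expansions \cite[Theorems~6.5 and~6.1]{GST}. No remainder bounds are given.

Expansions of the form \eqref{old} were developed by Temme \cite{Temme} and by
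Lugannani and Rice \cite{LR}; see \cite{KSY} for order estimates of the higher
terms. The case $\delta=0$ is considered in \cite{GSTt} and the noncentral beta
distribution in \cite{GSTb}, also without remainder bounds. Broda and Paolella
\cite{BrP} gave saddle point approximations of the doubly noncentral
$t$-distribution. Butler and Paolella \cite{BuP} showed that such approximations for
ratios of quadratic forms keep a bounded relative error over the whole support. For
the incomplete gamma function, a limiting case of \eqref{def}, error bounds and late
terms are studied in \cite{Nemes,OD,Paris}. The idea of expressing a remainder
through integrals over other saddle point contours, which we use below, is due to
Berry and Howls \cite{BH} and Boyd \cite{Boyd}.

In Sections~\ref{sec:real} and~\ref{sec:contour} we derive exact integral
representations. In Theorem~\ref{thm:exp} we show that the right-hand side of
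\eqref{old} is an expansion of $F_n(x;\delta)$ itself, with no term $R_n$ and no
condition on $x$ or $\delta$, and we bound its remainder explicitly. Our main result
is Theorem~\ref{thm:rel}. It says that after $N$ terms the error, relative to
$\min\{F_n,1-F_n\}$, is $\bigO\bigl(\Gamma(N+\frac14)/(\pi n)^N\bigr)$ uniformly for
all $x,\delta\in\RR$, $n\ge1$ and $N\ge1$. It also gives the exact asymptotic form of
the worst case, which shows that this estimate cannot be improved.

\section{A real integral representation}\label{sec:real}

Let $\phi_0=\varrho^2-1+2\ln\varrho$ and
\begin{equation}\label{XZ}
\begin{gathered}
X(t)=zt+\ln\frac t{t-1}-\phi_0=zt+\int_0^1\frac{dr}{t-r}-\phi_0,\qquad t\notin[0,1],\\
Z(t)=zt+\ln\frac t{1-t}-\phi_0\quad(0<t<1),\qquad
d\omega=\frac{\mu\,dt}{2\sqrt t\,(1-yt)}.
\end{gathered}
\end{equation}
All multivalued functions have their principal values. On the lower side of $(0,1)$
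we have $X=Z+i\pi$, and on the upper side $X=Z-i\pi$. From \eqref{par} and
\eqref{eta},
\begin{equation}\label{etaphi}
\eta^2=\sigma^2+\ln(1+\xi^2)-\phi_0,
\end{equation}
so that $X(1/y)=\eta^2$ if $y>0$. For $\beta\ne0$ the point $t_0=\varrho/\beta$
satisfies $X(t_0)=X'(t_0)=0$. For $\beta>0$ it is the saddle point used in
\cite{GST}, and $\eta$ is the variable of that paper.

We write $W(q)=e^{q^2}\erfc q$. We have $|W(q)|\le1$ for $\Re q\ge0$ and, by
\cite[7.7.1]{DLMF},
\begin{equation}\label{W}
W\bigl(\sqrt{aX}\bigr)=\frac1\pi\int_0^\infty e^{-a\tau}\tau^{-\frac12}
\frac{\sqrt X}{X+\tau}\,d\tau,\qquad X\notin(-\infty,0].
\end{equation}

\begin{theorem}\label{thm:int}
For all $n>0$ and $x,\delta\in\RR$,
\begin{equation}\label{int}
F_n(x;\delta)=\tfrac12\erfc\bigl(\eta\sqrt a\bigr)+\frac{e^{-a\eta^2}}\pi
\Im\int_0^1W\Bigl(\sqrt{a(Z(t)+i\pi)}\Bigr)\,d\omega.
\end{equation}
\end{theorem}

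\begin{proof}
The formula is trivial for $x=0$. Under $(x,\delta)\to(-x,-\delta)$ both $\eta$ and
$d\omega$ change sign and $Z$ is unchanged, so we may take $x>0$. Both sides are real
analytic in $\delta$. For the right-hand side this holds because a small complex
change of $\delta$ changes $Z(t)$ by an amount that is small uniformly in $t$. Hence
we may also take $\delta<0$. Then $\eta<0$ and $t_0<0$, and by
\cite[Corollary~3.2 and Theorem~3.3]{GST}
\begin{equation}\label{R}
\begin{split}
1-F_n(x;\delta)&=\frac{e^{-\frac12\delta^2}\sqrt y\,(1-y)^a}{2\pi}\int_0^\infty
\frac{e^{-azt}\,t^{a-\frac12}}{(t+1)^a(1+yt)}\,dt\\
&=\frac{e^{-a\eta^2}}\pi\int_{-\infty}^0e^{aX(t)}\,|d\omega|.
\end{split}
\end{equation}

Since $z=\int_0^1(t_0-r)^{-2}dr$, we have
\[
X(t)=\int_0^1\frac{(t-t_0)^2}{t-r}\,\frac{dr}{(t_0-r)^2}.
\]
Thus $X\le0$ for $t<0$ and $X>0$ for $t>1$. Let $\Im t<0$ and
$\ph(t-t_0)=-\alpha$. Then $-\pi<\ph(t-r)<-\alpha$ for $0\le r\le1$, so the
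integrand lies in the convex sector $-\alpha<\ph<\pi-2\alpha$. So does $X(t)$, and
therefore $X(t)\notin(-\infty,0]$.

It follows that $W(\sqrt{aX(t)})$ is analytic and bounded in the lower half-plane.
As $d\omega/dt=\bigO(|t|^{-3/2})$, the integral of $W(\sqrt{aX})\,d\omega$ along the
lower side of the real axis, passing below the pole $1/y$, is zero. We take imaginary
parts. On $(-\infty,0)$ we have $d\omega=i|d\omega|$ and
$\Re W(\sqrt{aX})=e^{aX}$. On $(1,\infty)$ the integrand is real, and only the
indentation contributes; the residue of $d\omega$ there is $-\frac12$. With \eqref{R}
we obtain
\[
\pi e^{a\eta^2}\bigl(1-F_n(x;\delta)\bigr)
+\Im\int_0^1W\Bigl(\sqrt{a(Z+i\pi)}\Bigr)d\omega
-\frac\pi2W\bigl(|\eta|\sqrt a\bigr)=0,
\]
which is \eqref{int}.
\end{proof}

The next inequality extends a bound of Wallace \cite{Wallace} for $\delta=0$.

\begin{corollary}
For $n>0$, $x>0$ and $\delta\in\RR$ we have
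$F_n(x;\delta)<\frac12\erfc\bigl(\eta\sqrt{n/2}\bigr)$.
\end{corollary}

\begin{proof}
In \eqref{int}, $d\omega>0$ and the argument of $W$ is $q_1+iq_2$ with $q_1,q_2>0$.
By \cite[7.7.2]{DLMF},
\[
\Im W(q_1+iq_2)=-\frac1\pi\int_0^\infty
\bigl(e^{-(t-q_2)^2}-e^{-(t+q_2)^2}\bigr)\frac{t\,dt}{q_1^2+t^2}<0.\qedhere
\]
\end{proof}

\section{Contour integral representations}\label{sec:contour}

In this section the parameters are \emph{generic}, by which we mean that $\xi>0$ and
$\sigma\ne0,\pm\xi$. A tilde indicates that $\sigma$ is replaced by $-\sigma$. Thus
$\tilde\varrho=1/\varrho$, $\eta\tilde\eta\ne0$, and by \eqref{etaphi}
\begin{equation}\label{d}
d:=\eta^2-\tilde\eta^2=\varrho^{-2}-\varrho^2-4\ln\varrho,\qquad\tilde Z=Z-d.
\end{equation}

The function $X$ has two saddle points $t_-<0$ and $t_+>1$, the roots of
$zt(t-1)=1$, and $X(t_+)-X(t_-)=|d|>0$. We have
\[
\Im X(t)=\Im t\,\Bigl(z-\int_0^1\frac{dr}{|t-r|^2}\Bigr).
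\]
The integral decreases strictly to $0$ as $\Im t>0$ increases. Its limit as
$\Im t\downarrow0$ exceeds $z$ exactly when $t_-<\Re t<t_+$. So the points of the
upper half-plane where $X$ is real form one arc from $t_-$ to $t_+$. (Curves of this
kind were used by Biane \cite{Biane} in the study of free convolutions.)

Let $\gamma$ be the path that runs from $0$ along the upper side of the real axis to
$t_-$, along the arc to $t_+$, and back along the real axis to $1$. Since $X'$
vanishes only at $t_\pm$, the real function $X$ increases strictly from $-\infty$ to
$\infty$ along $\gamma$. We define
\begin{equation}\label{m}
m(v)=\Im\operatorname{artanh}\sqrt{yt},\qquad t\in\gamma,\quad X(t)=v,
\end{equation}
with boundary values from the upper half-plane. Then $0\le m\le\frac12\pi$, and $m$
has bounded variation. It has a jump at $v=\eta^2$ if $1/y\in\gamma$, and it vanishes
for large $v$.

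\begin{lemma}\label{lem:m}
Let $f$ be bounded and analytic in the strip $|\Im X|\le\pi$, or let $f(X)=e^{aX}$
with $0<a<1$. Then
\begin{equation}\label{fm}
\int_0^1\bigl(f(Z-i\pi)-f(Z+i\pi)\bigr)\,d\omega=2i\int_{-\infty}^\infty f(v)\,dm(v).
\end{equation}
\end{lemma}

\begin{proof}
Between $(0,1)$ and $\gamma$ we have $-\pi<\Im X<0$, and the singularities of
$f(X)\,d\omega$ at $t=0,1$ are integrable. By Cauchy's theorem,
$\int_0^1f(Z-i\pi)\,d\omega=\int_\gamma f(X)\,d\omega$, with an indentation above
$1/y$ if needed. In the same way $\int_0^1f(Z+i\pi)\,d\omega$ is the integral over
the mirror image of $\gamma$. Subtract, and use
$d\omega=d\operatorname{artanh}\sqrt{yt}$. The indentations account for the jump
of~$m$.
\end{proof}

The measure $dm$ can in turn be expressed by integrals over $(0,1)$. Below, $h$
stands for one of the two symbols $\eta,\tilde\eta$, and $d_h=\eta^2-h^2$ is $0$ or
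$d$ accordingly.

\begin{lemma}\label{lem:dm}
Let $X_h=Z(t)-d_h+i\pi$ and
\begin{equation}\label{g}
g_h(\tau)=\frac h{2(\tau+h^2)}+\frac1\pi\Im\int_0^1\frac{\sqrt{X_h}}{X_h+\tau}\,d\omega,
\qquad\tau>0.
\end{equation}
Then, for continuous $f$ with $f(v)=\bigO(v^{-2})$ as $v\to-\infty$,
\begin{equation}\label{dm}
2\int_{-\infty}^\infty f\,dm=\sum_{h=\eta,\tilde\eta}\Bigl(\frac\pi2\sign(h)f(\eta^2)
-\int_0^\infty f(d_h-\tau)\,\tau^{-\frac12}g_h(\tau)\,d\tau\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi$ and $\sigma$, and let $a$ vary in $(0,1)$. In our notation,
\cite[Theorem~3.4]{GST} reads
\[
P_n(x;\delta)=\frac{e^{-a\eta^2}}{2\pi i}\int_0^{(1+)}e^{aX(t)}\,d\omega,
\]
where the loop leaves $1/y$ outside. We collapse the loop onto $(0,1)$ and use
\eqref{fm}. This gives $P_n=-\pi^{-1}e^{-a\eta^2}\int e^{av}\,dm(v)$.

On the other hand, \eqref{int} and \eqref{W} give
\[
F_n(x;\pm\delta)-\tfrac12=-\tfrac12\sign(h)
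+\frac{e^{-ah^2}}\pi\int_0^\infty e^{-a\tau}\tau^{-\frac12}g_h(\tau)\,d\tau,
\]
with $h=\eta$ and $h=\tilde\eta$, respectively. Here
$g_h(\tau)=\bigO(1+\sqrt\tau)$. By \eqref{PR} the sum of these two expressions is
$2P_n$. So \eqref{dm} holds for $f(v)=e^{av}$, $0<a<1$. By uniqueness of the
two-sided Laplace transform, the measures on the two sides of \eqref{dm} coincide.
\end{proof}

\section{Asymptotic expansion for large $n$}

\subsection{Unrestricted values of $\delta$ and $x$}

For all $(\xi,\sigma)\in\RR^2$ we define
\begin{equation}\label{ck}
c_k=\frac2\pi(-2)^k\bigl(\tfrac12\bigr)_k\,
\Im\int_0^1\frac{d\omega}{(Z(t)+i\pi)^{k+\frac12}},\qquad k=0,1,2,\ldots,
\end{equation}
where $(\frac12)_k=\Gamma(k+\frac12)/\sqrt\pi$. These are real analytic functions of
$(\xi,\sigma)$.

\begin{theorem}\label{thm:exp}
For all $n>0$, $x,\delta\in\RR$ and $N=1,2,3,\ldots$,
\begin{equation}\label{exp}
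F_n(x;\delta)=\tfrac12\erfc\bigl(\eta\sqrt{n/2}\bigr)
+\frac{e^{-\frac12n\eta^2}}{\sqrt{2\pi n}}
\Bigl(\sum_{k=0}^{N-1}\frac{c_k}{n^k}+\eps_N\Bigr),
\end{equation}
where, with Riemann's zeta function,
\begin{equation}\label{bound}
|\eps_N|\le\zeta\bigl(N+\tfrac12\bigr)
\Bigl(\sqrt{N+\tfrac12}+\sqrt{\tfrac12\pi}\Bigr)\frac{(\frac12)_N}{(\pi n)^N}.
\end{equation}
For $\xi,\sigma>0$ the $c_k$ are the coefficients in \eqref{old}, and
$c_0=1/u-1/\eta$ whenever $\eta\ne0$.
\end{theorem}

\begin{proof}
Let $V$ be a random variable with density $r^{N-\frac12}e^{-r}/\Gamma(N+\frac12)$,
$r>0$, and put
\begin{equation}\label{K}
K(X)=X^{\frac12-N}\,\EE\,\frac1{X+V/a},\qquad\Im X>0.
\end{equation}
Expanding $1/(X+\tau)$ in \eqref{W} as a finite geometric series, we find
\[
W\bigl(\sqrt{aX}\bigr)=\sum_{k=0}^{N-1}
\frac{(-1)^k\Gamma(k+\frac12)}{\pi(aX)^{k+\frac12}}
+\frac{(-1)^N\Gamma(N+\frac12)}{\pi a^{N+\frac12}}K(X).
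\]
Substitution in \eqref{int} gives \eqref{exp} with
\begin{equation}\label{eps}
\eps_N=\frac2\pi\frac{(-2)^N(\frac12)_N}{n^N}\,\Im J_1,\qquad
J_j=\int_0^1K\bigl(Z+(2j-1)\pi i\bigr)\,d\omega.
\end{equation}

By symmetry and continuity it suffices to prove \eqref{bound} for generic
parameters. Lemma~\ref{lem:m} and integration by parts give, for $j\ge1$,
\begin{equation}\label{JJ}
\begin{split}
J_j-J_{j+1}&=2i\int_{-\infty}^\infty K(v+2\pi ij)\,dm(v)\\
&=-2i\int_{-\infty}^\infty K'(v+2\pi ij)\bigl(m(v)-\tfrac14\pi\bigr)\,dv.
\end{split}
\end{equation}
On the line $X=v+ib$, $b>0$, we have
\[
|K'(X)|\le\frac{N-\frac12}{b\,|X|^{N+\frac12}}+b^{\frac12-N}\,\EE\,\frac1{|X+V/a|^2}.
\]
Using $\Gamma(p+\frac12)\le\sqrt p\,\Gamma(p)$, we obtain
\[
\int_{-\infty}^\infty|K'(v+ib)|\,dv\le
\Bigl(2\sqrt\pi\,\frac{\Gamma(\frac12N+\frac34)}{\Gamma(\frac12N+\frac14)}+\pi\Bigr)
b^{-N-\frac12}\le\frac{\sqrt{\pi(2N+1)}+\pi}{b^{N+\frac12}}.
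\]
Now $|m-\frac14\pi|\le\frac14\pi$, and $J_j\to0$ as $j\to\infty$. Summing \eqref{JJ}
over $j$ gives \eqref{bound}.

Finally, fix $\xi,\sigma>0$. Then $\tilde\eta^2>\eta^2$ by \eqref{d}, and
$R_n=\bigO(e^{-a\tilde\eta^2})$ by \eqref{exp}. So $e^{a\eta^2}(F_n-2P_n)$ is
exponentially small, and the coefficients in \eqref{old} and \eqref{exp} are the
same. According to \cite[(6.29)--(6.31)]{GST},
\[
c_0=\frac1{\sqrt{yt_0}\,(1/y-t_0)}\,\frac{\sqrt2\,t_0(t_0-1)}{\sqrt{2t_0-1}}-\frac1\eta,
\]
which for $t_0=\varrho/\beta$ equals $1/u-1/\eta$. The identity $u\eta c_0=\eta-u$
extends to $\RR^2$ by analyticity.
\end{proof}

\subsection{The relative error in both tails}

The largest relative error of the approximation with $N$ terms is
\begin{equation}\label{E}
E_N(n)=\sup_{x,\delta\in\RR}\frac{e^{-\frac12n\eta^2}\,|\eps_N|}{\sqrt{2\pi n}\;T},
\qquad T=\min\{F_n(x;\delta),\,1-F_n(x;\delta)\}.
\end{equation}
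It does not follow from \eqref{bound} that $E_N(n)$ is finite, because
$e^{a\eta^2}T$ can be arbitrarily small.

\begin{theorem}\label{thm:rel}
Let $A=\sup_{\vartheta\in\RR}\frac12\bigl|\erfc(e^{\pi i/4}\vartheta)\bigr|\approx1.17$.
\begin{enumerate}
\item[\rm(i)] There is an absolute constant $C$ such that, for all $n\ge1$ and $N\ge1$,
\[
E_N(n)\le C\,\frac{\Gamma(N+\frac14)}{(\pi n)^N}.
\]
\item[\rm(ii)] If $N\to\infty$ and $N/n^2\to0$, then
\begin{equation}\label{sharp}
E_N(n)\sim A\Bigl(\frac8{\pi^2e}\Bigr)^{\frac14}
\frac{\Gamma(N+\frac14)}{(\pi n)^N\sqrt{1+N^2/(\pi n)^2}}.
\end{equation}
\item[\rm(iii)] As $n\to\infty$,
\begin{equation}\label{best}
\min_{N\ge1}E_N(n)\sim A\Bigl(\frac8{\pi e}\Bigr)^{\frac14}n^{-\frac14}e^{-\pi n},
\end{equation}
and this value is attained asymptotically for $N=\lfloor\pi n\rfloor$.
\end{enumerate}
\end{theorem}

The proof will show where the worst case occurs. There $x$ and $\delta$ have opposite
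signs, $\eta$ is of order $N^{-1/4}$, and the pole $1/y$ is close to the second saddle
point. This near coincidence produces the Fresnel factor $A$.

We need two lemmas. We write $\br X=1+|X|$, and $f\lesssim g$ means $f\le Cg$ with an
absolute constant; the constants in $\bigO$-terms are absolute as well. The first
lemma is elementary and is proved in the Appendix.

\begin{lemma}\label{lem:el}
Let $\xi>0$ and $\sigma\in\RR$.
\begin{enumerate}
\item[\rm(a)] $\min\{1,|\eta|\}\lesssim|u|\lesssim|\eta|+\eta^2$, and
$|c_0|\lesssim1$ if $|\eta|\le1$.
\item[\rm(b)] $\br u\lesssim\br d\br{\tilde u}$.
\item[\rm(c)] $M:=\int_0^1\br Z^{-\frac32}\,d\omega\lesssim1/\br u$.
\item[\rm(d)] $T\gtrsim e^{-a\eta^2}/(1+\sqrt n\,|u|)$ for $n\ge1$.
\end{enumerate}
\end{lemma}

The second lemma isolates the dominant part of the remainder. Let
\[
\kappa(X)=K(X+2\pi i),\qquad
\theta=\bigl(1+N^2/(\pi n)^2\bigr)^{-\frac12},\qquad\Lambda=\theta\,(2\pi)^{-N}.
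\]
For $h=\eta,\tilde\eta$ we put
\begin{equation}\label{cF}
\cF(h)=\frac12\int_0^{-i\infty}\kappa(d_h-\tau)\,\tau^{-\frac12}
\frac{h\,d\tau}{\tau+h^2}\quad\text{if }|h|\le1,
\end{equation}
and $\cF(h)=0$ if $|h|>1$.

\begin{lemma}\label{lem:J}
For $N\ge5$, $n>0$ and generic parameters,
\begin{equation}\label{J}
iJ_1=-\frac\pi2\bigl(\sign\eta+\sign\tilde\eta\bigr)\kappa(\eta^2)
+\cF(\eta)+\cF(\tilde\eta)+\bigO\Bigl(\frac\Lambda{\sqrt N\,\br u}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $\Im X\ge\pi$ and $r>0$ we have
$|X+r|\ge(|X|+r)\cos(\frac12\ph X)\gtrsim(1+r)/|X|$. Also
$\EE(1+V/a)^{-1}\le\min\{1,a/(N-\frac12)\}\lesssim\theta$. Hence
\begin{equation}\label{Kb}
|K(X)|\lesssim\theta\,|X|^{\frac32-N},\qquad\Im X\ge\pi.
\end{equation}
In particular
\begin{equation}\label{J2}
|J_2|\le\int_0^1|K(Z+3\pi i)|\,d\omega\lesssim\bigl(\tfrac23\bigr)^N\Lambda M.
\end{equation}
Let $\tau=re^{-i\alpha}$ with $\frac14\pi\le\alpha\le\frac34\pi$. Then
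$X=d_h-\tau+2\pi i$ satisfies $|X|\ge2\pi(1+r/9)$ and $|X|\ge\frac12|d_h|$, so
$|\kappa(d_h-\tau)|\lesssim\Lambda\br{d_h}^{-3/2}(1+r/9)^{3-N}$. Along any such ray,
therefore,
\begin{equation}\label{ray}
\int|\kappa(d_h-\tau)|\,|\tau|^p\,|d\tau|\lesssim
\Lambda\br{d_h}^{-\frac32}N^{-p-1},\qquad p=\pm\tfrac12.
\end{equation}

By \eqref{JJ} and Lemma~\ref{lem:dm},
\begin{equation}\label{J12}
i(J_1-J_2)=\sum_{h=\eta,\tilde\eta}\Bigl(-\frac\pi2\sign(h)\kappa(\eta^2)
+\int_0^\infty\kappa(d_h-\tau)\,\tau^{-\frac12}g_h(\tau)\,d\tau\Bigr).
\end{equation}
Let $u_h$ and $c_{0,h}=1/u_h-1/h$ be the values of $u$ and $c_0$ that belong to $h$.
From \eqref{g} and \eqref{ck},
\begin{equation}\label{gsplit}
g_h(\tau)=\frac12\Bigl(\frac h{\tau+h^2}+c_{0,h}\Bigr)
-\frac\tau\pi\Im\int_0^1\frac{X_h^{-1/2}}{X_h+\tau}\,d\omega.
\end{equation}

For the first part of \eqref{gsplit} we turn the path in \eqref{J12} to the negative
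imaginary axis. If $|h|\le1$, the term $h/(\tau+h^2)$ gives $\cF(h)$, and $c_{0,h}$
and $u_h$ are bounded by Lemma~\ref{lem:el}(a). If $|h|>1$, the same lemma gives
\[
\Bigl|\frac h{\tau+h^2}+c_{0,h}\Bigr|=\Bigl|\frac1{u_h}-\frac\tau{h(\tau+h^2)}\Bigr|
\lesssim\frac{1+|\tau|}{\br{u_h}}.
\]
In both cases, by \eqref{ray}, the contribution is
$\cF(h)+\bigO\bigl(\Lambda N^{-1/2}\br{d_h}^{-3/2}\br{u_h}^{-1}\bigr)$. By
Lemma~\ref{lem:el}(b) this error is of the required size.

For the second part we write the imaginary part as the difference of two terms, with
$X=Z-d_h\pm i\pi$, and integrate first with respect to $\tau$. We have to estimate
\[
I=\int_0^\infty\kappa(d_h-\tau)\frac{\tau^{1/2}\,d\tau}{X+\tau}.
\]
If the pole $-X$ lies in the open fourth quadrant, we turn the path to
$\ph\tau=-\frac34\pi$ and pick up the residue, which has modulus
$|X|^{1/2}|K(Z+3\pi i)|$. Otherwise we turn it to $\ph\tau=-\frac14\pi$ without
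crossing the pole. On the new path $|X+\tau|\gtrsim|X|$. By \eqref{ray} and
$\br Z\le\br{d_h}\br{Z-d_h}$,
\[
|X|^{-\frac12}|I|\lesssim\Lambda N^{-\frac32}\br Z^{-\frac32}+|K(Z+3\pi i)|.
\]
Integrating with respect to $d\omega$ and using \eqref{J2}, we obtain
$\bigO(\Lambda N^{-3/2}M)$. This term and $J_2$ are absorbed in the error term of
\eqref{J} by Lemma~\ref{lem:el}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
By symmetry and continuity the supremum in \eqref{E} may be taken over generic
parameters. Let $e_N$ denote the quotient in \eqref{E}. By \eqref{eps} and
Lemma~\ref{lem:el}(d),
\begin{equation}\label{eN}
e_N\lesssim\frac{(\frac12)_N}{(\pi n)^N}\,(2\pi)^N\bigl(|u|+n^{-\frac12}\bigr)|J_1|.
\end{equation}

\emph{Part} (i). First let $N\le4$. For $\Im X=\pi$ and $a\ge\frac12$, Markov's
inequality gives
\[
\EE\,\frac1{|X+V/a|}\le\frac2{|X|}
+\frac1\pi\operatorname{Prob}\bigl(V>\tfrac12a|X|\bigr)\lesssim\frac1{|X|}.
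\]
So $|J_1|\lesssim M\lesssim1/\br u$, and (i) follows from \eqref{eN}.

Now let $N\ge5$, and put
\[
w(v)=\Bigl(1+\frac{v^2}{4\pi^2}\Bigr)^{-N/6},\qquad
\psi(D)=\bigl(\sqrt D+D\bigr)\br D^{-\frac53}.
\]
The function $\psi$ is bounded and tends to $0$ as $D\to0$ and as $D\to\infty$.
Because $(1+c/N)^N$ increases with $N$ for $c>0$,
\begin{equation}\label{psi}
\bigl(\sqrt{|v|}+|v|\bigr)w(v)\lesssim N^{-\frac14}\psi\bigl(\sqrt N|v|\bigr).
\end{equation}
Since $N-\frac32\ge\frac23N$, it follows from \eqref{Kb} that
\begin{equation}\label{vert}
|\kappa(v+ir)|\lesssim\Lambda\,w(v)\Bigl(1+\frac r{2\pi}\Bigr)^{-N/3},
\qquad v\in\RR,\ r\ge0.
\end{equation}
On the path in \eqref{cF} the measure $|\tau|^{-1/2}|h|\,|d\tau|/|\tau+h^2|$ has a
finite mass independent of $h$, and $|\tau+h^2|\ge h^2$. Hence
\begin{equation}\label{Fb}
|\cF(h)|\lesssim\Lambda\,w(d_h)\min\Bigl\{1,\frac1{\sqrt N\,|h|}\Bigr\}.
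\end{equation}
Thus $|J_1|\lesssim\Lambda$ by \eqref{J}.

Define $\nu$ and $\vartheta$ by $|\eta|=\nu N^{-1/4}$ and
$\tilde\eta=\vartheta\sqrt{2\pi/N}$. By Lemma~\ref{lem:el}(a) we have
$|u|\lesssim|\eta|$ if $|\eta|\le1$, and $|u|\lesssim\sqrt{|d|}+|d|+|\tilde\eta|$ if
$|\tilde\eta|\le1$. Combining \eqref{J} with \eqref{psi}--\eqref{Fb}, we find
\begin{equation}\label{uJ}
|uJ_1|\lesssim\Lambda N^{-\frac14}\Bigl(\psi(\nu^2)
+\frac{\psi(\sqrt N|d|)}{\br\vartheta}+N^{-\frac14}\Bigr).
\end{equation}
Part (i) now follows from \eqref{eN}, since $\theta n^{-1/2}\lesssim N^{-1/2}$ and
$(\frac12)_NN^{-1/4}\sim\Gamma(N+\frac14)/\sqrt\pi$.

\emph{The critical region.} Consider a sequence of parameters with $N\to\infty$ and
$n\ge1$, along which $\nu$ has a limit in $(0,\infty)$ and $\vartheta$ has a limit in
$[-\infty,\infty]$.

We have $K(X)=X^{-N-\frac12}\,\EE(1+V/(aX))^{-1}$. For $X$ near $2\pi i$,
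\[
\Bigl|\frac{1+N/(2\pi ia)}{1+V/(aX)}-1\Bigr|\lesssim
\Bigl|\frac N{2\pi iV}-\frac1X\Bigr|,
\]
and $\EE|N/V-1|\to0$. Therefore, uniformly in $n$,
\begin{equation}\label{kloc}
\kappa(X)=\frac{(X+2\pi i)^{-N-\frac12}}{1+N/(\pi in)}\,(1+o(1)),
\qquad N\to\infty,\ X\to0.
\end{equation}
In particular
$|\kappa(\eta^2)|\sim(2\pi)^{-1/2}\Lambda\,e^{-\nu^4/(8\pi^2)}$. We claim that
\begin{equation}\label{crit}
iJ_1=-\frac\pi2\,\kappa(\eta^2)
\Bigl(\sign\eta+\erf\bigl(e^{\pi i/4}\vartheta\bigr)\Bigr)+o(\Lambda).
\end{equation}

Indeed, $\cF(\eta)=o(\Lambda)$ by \eqref{Fb}. If $|\vartheta|\to\infty$, then also
$\cF(\tilde\eta)=o(\Lambda)$, and the error function in \eqref{crit} is
$\sign\tilde\eta+o(1)$. If $\vartheta$ is bounded, let $b=N/(2\pi)$. Then
$d=\bigO(N^{-1/2})$, and uniformly for $r\ge0$,
\[
\kappa(d+ir)=\kappa(\eta^2)\,e^{-ib\tilde\eta^2}e^{-br}+o(\Lambda).
\]
This follows from \eqref{kloc} when $Nr$ is bounded, and from \eqref{vert} when $Nr$
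is large. Substitute it in \eqref{cF} and use \eqref{W}, continued analytically to
$a=ib$. The result is
\[
\cF(\tilde\eta)=\frac\pi2\sign(\tilde\eta)\,\kappa(\eta^2)
\erfc\bigl(e^{\pi i/4}|\vartheta|\bigr)+o(\Lambda),
\]
and \eqref{crit} follows from \eqref{J}.

By Theorem~\ref{thm:exp} with $N=1$ and Lemma~\ref{lem:el}(a), for $|\eta|\le1$ the
tail on the side of $\eta$ (that is, $F_n$ if $\eta>0$ and $1-F_n$ if $\eta<0$) equals
$\frac12\erfc(|\eta|\sqrt a)+\bigO(e^{-a\eta^2}/\sqrt n)$. So in the critical region
\begin{equation}\label{Tcrit}
\sqrt{2\pi n}\,e^{a\eta^2}\,T\le(1+o(1))/|\eta|,
\end{equation}
with asymptotic equality if $n\eta^2\to\infty$, that is, if $N/n^2\to0$.

\emph{Part} (ii). The maximum of $\nu e^{-\nu^4/(8\pi^2)}$ is $(2\pi^2/e)^{1/4}$,
attained at $\nu^4=2\pi^2$. Hence the right-hand side of \eqref{sharp} is asymptotic to
\[
B=A\sqrt{\frac2\pi}\;\frac{\theta\,(\frac12)_N}{(\pi n)^NN^{1/4}}\;
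\max_{\nu>0}\,\nu e^{-\nu^4/(8\pi^2)}.
\]

For the upper bound take any sequence of parameters with $N\to\infty$ and
$N/n^2\to0$. Passing to a subsequence, we may assume that $\nu$ and $\vartheta$ have
limits, possibly infinite. Suppose $\nu\to0$ or $\nu\to\infty$. Then the bracket in
\eqref{uJ} tends to $0$, because $\sqrt N\,d=\nu^2+o(1)$ when $\vartheta$ is bounded.
Also $n^{-1/2}|J_1|=o(\Lambda N^{-1/4})$. So $e_N=o(B)$ by \eqref{eN}. In the
remaining case we are in the critical region. There \eqref{eps}, \eqref{crit} and
\eqref{Tcrit} give $e_N\le(1+o(1))B$, since
$\frac12|\pm1+\erf(e^{\pi i/4}\vartheta)|\le A$.

For the lower bound we assume only that $N\to\infty$ and $n\ge1$. The analytic map
$(\xi,\sigma)\mapsto(\eta,\tilde\eta)$ has the linear part $(\sigma-\xi,-\sigma-\xi)$
at the origin, so it is locally invertible. Fix $\vartheta\ne0$ and take
\[
\tilde\eta=\vartheta\sqrt{2\pi/N},\qquad\eta=-\nu N^{-\frac14},\qquad\nu^4\to2\pi^2.
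\]
For large $N$ this gives generic parameters with $\xi>0>\sigma$. The phase of
$(\eta^2+2\pi i)^{-N-\frac12}$ changes by more than $\pi$ when $\eta^2$ runs through
an interval of length $\bigO(1/N)$. We can therefore adjust $\nu$ by $o(1)$ so that
the main term in \eqref{crit}, with $\kappa$ replaced by its approximation
\eqref{kloc}, is real. Then $|\Im J_1|=|J_1|+o(\Lambda)$, and by \eqref{eps} and
\eqref{Tcrit}
\[
e_N\ge\frac BA\Bigl(\tfrac12\bigl|\erfc(e^{\pi i/4}\vartheta)\bigr|-o(1)\Bigr).
\]
Taking the supremum over $\vartheta$, we conclude that
\begin{equation}\label{low}
E_N(n)\ge(1-o(1))B\quad\text{as }N\to\infty,\text{ uniformly for }n\ge1.
\end{equation}
This completes the proof of (ii).

\emph{Part} (iii). By Stirling's formula, $B$ is asymptotic to a constant times
$\theta N^{-1/4}(N/(\pi en))^N$. The last factor is smallest for $N=\pi n$, and it
is exponentially larger than $e^{-\pi n}$ if $N/(\pi n)$ stays away from $1$. By (ii),
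$N=\lfloor\pi n\rfloor$ gives the value in \eqref{best}. By \eqref{low}, no choice
with $N\to\infty$ does better.

It remains to exclude bounded $N$. By (i) and \eqref{low}, $E_N(1)$ is finite and
tends to $\infty$ with $N$. So infinitely many $c_k$ do not vanish identically. Given
$N$, fix $k\ge N$ and a point $(\xi,\sigma)$ where $c_k\ne0$. By
Theorem~\ref{thm:exp}, at this point $n^k|\eps_N|$ stays away from $0$ and
$e^{a\eta^2}T$ stays bounded as $n\to\infty$. So $E_N(n)$ decays no faster than a
power of $n$.
\end{proof}

\section{Numerical aspects}

The right-hand side of \eqref{bound} does not depend on $x$ or $\delta$.
Table~\ref{tab} lists some of its values after division by $\sqrt{2\pi n}$. Multiplied
by $e^{-\frac12n\eta^2}$, they bound the absolute truncation error in \eqref{exp} for
all $x$ and $\delta$. For $N=\lfloor\pi n\rfloor$ the tabulated quantity is asymptotic
to $e^{-\pi n}$.

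\begin{table}[h]
\caption{Upper bounds for $|\eps_N|/\sqrt{2\pi n}$ that follow from \eqref{bound}.}
\label{tab}
\[
\begin{array}{ccccc}\hline
n&5&10&100&1000\\
N&16&31&6&4\\
\text{bound}&2.1\times10^{-7}&2.9\times10^{-14}&2.7\times10^{-14}&3.1\times10^{-15}\\
\hline
\end{array}
\]
\end{table}

The closed forms of the $c_k$ have removable singularities at $\eta=0$, which are
handled in \cite{GST} by power series in $\eta$. The integrals \eqref{ck} have no
such singularity.

The constant $C$ in Theorem~\ref{thm:rel}(i) has not been evaluated, so a numerical
enclosure of $F_n(x;\delta)$ should be based on \eqref{bound}. Also, by \eqref{best},
the accuracy of the expansion is limited when $n$ is small. For small $n$ and large
$\delta$ the expansions in \cite[Section~5]{GST} remain the appropriate ones.

\section{Appendix}

We prove Lemma~\ref{lem:el}. From \eqref{par} and \eqref{eta},
\begin{equation}\label{uform}
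\begin{gathered}
2u^2=\lambda^2(1+s^2)+(s^2-1)^2,\qquad s^2=\varrho^2(1-y),\\
u=(\sigma-\varrho\mu)\sqrt{\frac{1+\varrho^2}2}=(s^2-1)\sqrt{\frac{1+\varrho^{-2}}{2y}}.
\end{gathered}
\end{equation}

(a) By \eqref{eta}, $|\lambda|\le|\eta|$ and $|s^2-1|\lesssim|\eta|+\eta^2$, which
gives the upper bound for $|u|$. If $|u|\le\frac12$, then $|s^2-1|\le1/\sqrt2$ and
$\eta^2\lesssim\lambda^2+(s^2-1)^2\lesssim u^2$. This gives the lower bound. For
$|\eta|\le1$,
\[
u^2-\eta^2=\tfrac12\lambda^2(s^2-1)+\bigO\bigl(|s^2-1|^3\bigr)=\bigO(|\eta|^3).
\]
Since $u$ and $\eta$ have the same sign, $c_0=(\eta^2-u^2)/(u\eta(u+\eta))$ is bounded.

(b) Applying \eqref{uform} to $\tilde u$, we find
$|\sigma|\le\sqrt2\,|\tilde u|+1/\varrho$. Hence
\[
|u|\le(1+\varrho)\bigl(\sqrt2\,|\tilde u|+\varrho+1/\varrho\bigr)
\lesssim(\varrho^2+\varrho^{-2})\br{\tilde u},
\]
and $\varrho^2+\varrho^{-2}\le|d|+2$ by \eqref{d}.

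(c) We have $Z'(t)=z+1/(t(1-t))$. So $d\omega\le\frac12dZ$ and $M\lesssim1$, and it
remains to show that $|u|M\lesssim1$. We use $z+2=\varrho^2+\varrho^{-2}$ and
\begin{equation}\label{Zint}
\int_0^1\br Z^{-\frac32}\,dt\lesssim\frac1{z+4}.
\end{equation}

Let $\varrho\ge1$. If $u\le0$, then $|u|\le(1-s^2)/\sqrt y\le1$ and we are done. If
$u>0$, then $u\le\varrho^2(1-y)/\sqrt y$, so $u\,d\omega\le(z+2)\,dt/(2\sqrt t)$. On
$[\frac12,1)$ we apply \eqref{Zint}. On $(0,\frac12]$ we have
$Z\le\frac12z-\phi_0\le-\frac12z$, because $\phi_0\ge\varrho^2-1\ge z$. Both
contributions are bounded.

Let $\varrho<1$. Then $|u|\le1/(\varrho\sqrt y)$, so it suffices to show that
\[
\int_0^1\br Z^{-\frac32}\frac{dt}{\sqrt t\,(1-t)}\lesssim\varrho.
\]
On $(0,\frac12\varrho^2]$ this is clear. On $[\frac12\varrho^2,\frac12]$ it follows
from \eqref{Zint} and $z+2\ge\varrho^{-2}$. On $[\frac12,1)$ put
$r=\ln(t/(1-t))\ge0$. Then $Z\ge\frac12z+r$ and $dt/(1-t)\le dr$, so this part is
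$\lesssim\br z^{-1/2}\lesssim\varrho$.

(d) The pair $(Y,S)=(U/\sqrt n,S)$ has the density $C_ne^{-nf(Y,S)}/S$, where
\[
f(Y,S)=\tfrac12(Y^2+S^2-1)-\ln S,
\]
and $C_n\gtrsim n$ for $n\ge1$ by Stirling's formula. Now $F_n$ is the probability of
the half-plane $Y+\sigma\le\xi S$. The point $(-\lambda,s)$ lies on its boundary, and
there $f=\frac12\eta^2$ and $\nabla f=\lambda(-1,\xi)$.

Put $(Y,S)=(-\lambda+p_1,\,s+\ell p_2)$, with $\ell=s/\sqrt{1+s^2}$ and
$|p|\le1/(2\sqrt n)$. Then $\frac12\le S/s\le\frac32$, and the second derivatives of
$f$ with respect to $p$ are at most $4$. Therefore
\[
nf\le a\eta^2+n\,G\cdot p+\tfrac12,\qquad G=\lambda(-1,\xi\ell),\qquad
|G|=\frac{\sqrt2\,|u|}{\sqrt{1+s^2}}.
\]
On the half-plane that belongs to the tail on the side of $\eta$ we have
$G\cdot p\ge0$; if $\eta=0$ this holds for both tails. The part of the corresponding
half-disc where $n\,G\cdot p\le1$ has area $\gtrsim1/(n(1+\sqrt n\,|G|))$. Also
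$dY\,dS/S\gtrsim dp/\sqrt{1+s^2}$. So this tail is
\[
\gtrsim\frac{e^{-a\eta^2}}{\sqrt{1+s^2}+\sqrt n\,|u|}
\gtrsim\frac{e^{-a\eta^2}}{1+\sqrt n\,|u|},
\]
since $s^2\le1+\sqrt2\,|u|$. The opposite tail is $\gtrsim1$, by the case $\delta=x$
and the monotonicity of $F_n$ in $\delta$. \qed

\end{document}
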